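\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{btsz}{Bootstrap ansatz}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ee}{\mathfrak e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fN}{\mathfrak N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}
\newcommand{\Pb}{\underline P}
\newcommand{\pa}{\partial}

\title[Extremal black holes with arbitrary charge coupling]{The interior of dynamical extremal black holes with arbitrary charge coupling}
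\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gajic and Luk proved that a spherically symmetric Einstein-Maxwell-Klein-Gordon black hole which settles down quickly to extremal Reissner-Nordstr\"om has a Cauchy horizon with finite Hawking mass, provided that the charge coupling is small. In this paper we remove the smallness assumption and allow any polynomial decay rate $v^{-s}$ of the scalar field along the event horizon. The Cauchy horizon still exists near timelike infinity, and the solution extends continuously to it. For event horizons without antitrapped spheres and each $0<s\le\frac12$, we then find the sharp threshold for the coupling. Below it every solution extends in $H^1$ with finite mass, and above it there are data for which mass inflation occurs. The proof adapts the multiplier with a large parameter that Dai, Mei, Wei and Yang introduced to absorb a large total charge near the spatial infinity of Minkowski space.
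\end{abstract}

\keywords{Einstein-Maxwell-Klein-Gordon system; Extremal black holes; Cauchy horizon; Mass inflation}
\subjclass[2020]{35Q76, 83C57, 83C75}

\maketitle

\section{Introduction}

The Einstein-Maxwell-Klein-Gordon (EMKG) system models the gravitational collapse of charged matter. Its unknowns are a Lorentzian metric $g$ in four dimensions, a real $1$-form $A$ and a complex scalar field $\phi$. Fix a coupling constant $\ee\in\mathbb R$ and a mass $\mm\ge0$, and put $D=\nabla+i\ee A$, $F=dA$. The system reads
\begin{equation}\label{EMKG}
\begin{cases}
\mathrm{Ric}-\frac12(\mathrm{tr}\,\mathrm{Ric})\,g=2T,\\
\nabla^\alpha F_{\alpha\beta}=-\ee\,\Im(\phi\overline{D_\beta\phi}),\\
D^\alpha D_\alpha\phi=\mm^2\phi,
\end{cases}
\end{equation}
where
\[
T_{\alpha\beta}=F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac14g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta}+\Re(D_\alpha\phi\overline{D_\beta\phi})-\tfrac12g_{\alpha\beta}\big(D^\gamma\phi\overline{D_\gamma\phi}+\mm^2|\phi|^2\big).
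\]
For a spherically symmetric solution, the area radius $r$, the charge $Q$ and the Hawking mass $m$ are given in double null coordinates by
\begin{equation}\label{metric}
g=-\Omega^2du\,dv+r^2d\omega^2,\qquad F=\frac{Q\Omega^2}{2r^2}\,du\wedge dv,\qquad m=\frac r2\big(1+4\Omega^{-2}\pa_ur\,\pa_vr\big).
\end{equation}

A Reissner-Nordstr\"om black hole of mass $M$ and charge $0<|Q|\le M$ contains a smooth Cauchy horizon, beyond which the data do not determine the solution. Strong cosmic censorship asks what becomes of this horizon in a dynamical black hole. When $|Q|<M$ there is an exponential blue shift. It leaves the metric continuous at the Cauchy horizon but typically makes the Hawking mass infinite, a phenomenon called mass inflation \cite{PI,Da1,Da2}.

In the extremal case $|Q|=M$ the blue shift degenerates, and the numerical work \cite{MRT} suggested that the Cauchy horizon is more regular. Gajic-Luk \cite{GL} confirmed this for \eqref{EMKG}. They showed that the solution extends to the Cauchy horizon in $C^{0,1/2}\cap H^1_{loc}$ with finite mass, under two assumptions. The number $|\ee|M$ must lie below an explicit small constant, and the scalar field must satisfy $\int v^{2+\alpha}|D_v\phi|^2dv<\infty$ along the event horizon for some $\alpha>0$.

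These assumptions leave out a regime of considerable interest. The extremal black holes that Kehle-Unger \cite{KU} formed in gravitational collapse, disproving the third law, have $|\ee|M$ large. Moreover, for $\mm=0$ and $|\ee|M>\frac12$, linear theory predicts that $\phi$ decays only like $v^{-1/2}$ on the event horizon \cite{Zi}; see \cite{Ga3} for rigorous results on the linear tails. For such a tail the integral above diverges even when $\alpha=0$. Our goal is to describe the black hole interior for all $\ee$ and $\mm$ and all polynomial decay rates.

\subsection{Statement of the main results}
We prescribe smooth spherically symmetric characteristic data, satisfying the constraint equations, on the event horizon $\cH=\{U=0,\ v\ge v_*\}$ and on a short ingoing cone $\{v=v_*,\ 0\le U\le U_*\}$. Here $v_*\ge1$, and $v$ is an affine parameter along $\cH$. We call the data \emph{asymptotically extremal} if, for some $M>0$,
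\[
r\to M,\qquad Q\to M,\qquad \phi\to0\qquad\text{along $\cH$ as }v\to\infty.
\]
The case $Q\to-M$ reduces to this one by $(A,\phi)\mapsto(-A,\bar\phi)$. We use the dimensionless parameters
\[
q:=\ee M,\qquad \mu:=\mm M,
\]
and two decay conditions on $\cH$, in which $0<s\le\frac12$:
\begin{gather}
\sup_{v\ge v_*}v^{1+s}|D_v\phi|<\infty,\tag{$\mathrm D_s$}\label{Ds}\\
\int_{v_*}^\infty v^2|D_v\phi|^2\,dv<\infty.\tag{$\mathrm E$}\label{E}
\end{gather}
Pointwise decay at a rate $s>\frac12$ implies \eqref{E}. Whenever \eqref{E} is the hypothesis, we set $s=\frac12$.

We begin with the stability of the Cauchy horizon.

\begin{theorem}\label{T1}
Let $\ee\in\mathbb R$ and $\mm\ge0$ be arbitrary, and consider asymptotically extremal data satisfying \eqref{Ds} or \eqref{E}. After a reparametrization of $U$, put $u=-1/U$. Then there are $u_0<0$ and $v_0\ge v_*$ such that the solution of \eqref{EMKG} exists and is smooth on $\cD=\{-\infty\le u\le u_0,\ v_0\le v<\infty\}$, with
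\begin{equation}\label{T1est}
\Omega^2=\frac{4M^2e^w}{(v-u)^2},\qquad |r-M|+|Q-M|+|w|+|\phi|\lesssim\min\{|u|,v\}^{-s}.
\end{equation}
In the coordinates $(u,V)$ with $V=-1/v$, and in a gauge with $A_v=0$, the quantities $g$, $A$, $\phi$, $Q$ extend continuously to the Cauchy horizon $\CH=\{V=0,\ -\infty<u\le u_0\}$, and $g$ is nondegenerate there.

If \eqref{E} holds, the extension is locally in $C^{0,1/2}\cap H^1$, and the Hawking mass extends continuously to $\CH$.
\end{theorem}

The second result shows that slowly decaying tails make $\CH$ singular. Define the discrete set
\[
\cX:=\{h_\pm+iq+j:\ j=0,1,2,\dots\},\qquad h_\pm:=\tfrac12\pm\sqrt{\tfrac14+\mu^2-q^2}\in\mathbb C.
\]

\begin{theorem}\label{T2}
Let $\ee\ne0$ and $0<s\le\frac12$. Consider asymptotically extremal data such that, on $\cH$ and in a gauge with $A_v=0$,
\begin{equation}\label{tail}
\pa_v\phi=\sum_{n\ge1}c_n\,\pa_v(v^{-\nu_n})+o(v^{-1-s}),\qquad \sum_{n\ge1}|c_n\nu_n|<\infty,
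\end{equation}
where the $\nu_n$ are distinct complex numbers with real part $s$. Assume that $c_1\ne0$ and $\nu_1\notin\cX$. Then, after decreasing $u_0$, for every $u\in(-\infty,u_0]$ we have as $v\to\infty$
\begin{equation}\label{rate}
m(u,v)\approx\int_{v_0}^vt^2|D_v\phi|^2(u,t)\,dt\approx
\begin{cases}v^{1-2s},&s<\frac12,\\ \log v,&s=\frac12,\end{cases}
\end{equation}
with positive constants depending on $u$. In particular the Hawking mass and the Kretschmann scalar blow up everywhere on $\CH$, and $\phi$ is not in $H^1$ near any point of $\CH$.
\end{theorem}

If a black hole forms from data with $\pa_Ur<0$, the Raychaudhuri equation preserves this sign. We therefore call asymptotically extremal data \emph{admissible} if $\pa_Ur<0$ along $\cH$, so that $\cH$ contains no antitrapped sphere. For such data the regularity of $\CH$ is governed by a threshold for the coupling.

\begin{theorem}\label{T3}
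Let $0<s\le\frac12$ and $\tau=\frac{2s}{1+2s}$.
\begin{enumerate}
\item[(i)] If $q^2<\tau^2+2\tau\mu^2$, then all admissible data satisfying \eqref{Ds} also satisfy \eqref{E}. Hence the solution extends to $\CH$ in $C^{0,1/2}\cap H^1_{loc}$ with finite mass. If $\ee=0$, this holds for all admissible data, with no assumption on the decay rate.
\item[(ii)] If $q^2>\tau^2+2\tau\mu^2$, then there are admissible data satisfying \eqref{Ds} for which the conclusions of Theorem \ref{T2} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
The last part of Theorem \ref{T1} is the regularity statement of \cite{GL}, with no restriction on $\ee M$ and at the endpoint $\alpha=0$. To our knowledge, Theorem \ref{T2} is the first proof of mass inflation inside an asymptotically extremal black hole.
\end{remark}

\begin{remark}
For $s=\frac12$ the threshold is $\ee^2M^2=\frac14+\mm^2M^2$. This is the Breitenlohner-Freedman bound \cite{BF} for a charged field on the near-horizon geometry $AdS_2\times\mathbb S^2$.
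\end{remark}

\begin{remark}
As in \cite{GL}, the data are posed on the event horizon, and we do not construct the exterior region. Thus we do not show that the tails \eqref{tail} arise from asymptotically flat Cauchy data; see \cite[Section 1.2.1]{AKU} for the open questions in that setting. The case of equality in Theorem \ref{T3} is not treated.
\end{remark}

\subsection{Related results}
The closest work is that of Gajic-Luk \cite{GL}. They control the terms generated by the charge through a renormalized energy and Hardy inequalities, and the smallness of $|\ee|M$ is needed for coercivity. Their work was preceded by Gajic's study \cite{Ga1,Ga2} of uncharged linear waves inside extremal black holes. For a neutral scalar field, Angelopoulos-Kehle-Unger \cite{AKU} have described the asymptotically extremal solutions near Reissner-Nordstr\"om as a threshold in the space of solutions.

Much more is known about subextremal interiors. For a neutral field in spherical symmetry, continuous extendibility and mass inflation are due to Dafermos \cite{Da1,Da2}, and generic $C^2$ inextendibility to Luk-Oh \cite{LO}. Charged and massive fields were treated by Van de Moortel \cite{VdM} and Kehle-Van de Moortel \cite{KV}. For the singularity inside rotating vacuum black holes we refer to \cite{Gu,LS}. These works rely on the nonvanishing surface gravities of the two horizons.

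Our method comes from a different problem. Dai-Mei-Wei-Yang \cite{DMWY} constructed large solutions of the Maxwell-Klein-Gordon equations on Minkowski space with prescribed radiation field. Near spatial infinity a large total charge creates an error term that is scale invariant and not small. They absorb it with the multiplier $|u|^{-R-\varepsilon}v^R(u^2\pa_u+v^2\pa_v)$, whose bulk term has a good sign and a factor $R$ that can be taken as large as needed.

\subsection{Strategy for the proof}
Set $M=1$ and $z=v-u$. Near timelike infinity the solution should be close to $AdS_2\times\mathbb S^2$, where $r=Q=1$ and $\Omega^2=4z^{-2}$. On this background the scalar field solves
\begin{equation}\label{model0}
D_uD_v\phi=(iq-\mu^2)z^{-2}\phi,\qquad u<0<v.
\end{equation}
For $\mu=0$ this is the equation for a spherical wave in a Coulomb field near the spatial infinity of Minkowski space. The function $z$ plays the role of the radius, and the two horizons play the roles of the two null infinities. So the obstruction in \cite{GL} is the one that was overcome in \cite{DMWY}.

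The weight $(v/|u|)^R$ is unbounded. In \cite{DMWY} it is used only in a region $v\le|u|^{1+\varepsilon}$, at the cost of a small loss of decay. We cannot afford a loss, since \eqref{E} is exactly the borderline for $H^1$. We use instead the bounded weight
\[
\kappa=\exp\big(-R\arctan\sqrt{v/|u|}\,\big),
\]
in the spirit of Alinhac's ghost weight \cite{Al}. For large $R$ its bulk term absorbs every potential of size $z^{-2}$. This includes the potentials in the linearized Einstein equations, so the metric and the matter can be estimated together. The remaining terms have null structure, and a bootstrap argument gives Theorem \ref{T1}.

For Theorem \ref{T2}, the same estimate shows that $\phi$ is close to a finite sum of self-similar solutions of \eqref{model0}. Each of them splits at $\CH$ into a transmitted wave and a reflected wave. The first forces $\Omega^{-2}\pa_vr\to-\infty$, and the second forces $\pa_ur<0$ on $\CH$. As in \cite{PI,Da1}, the two effects together inflate the mass. The transmission coefficient vanishes precisely on $\cX$. A similar cancellation was observed for the BTZ black hole in \cite{DRS}.

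Theorem \ref{T3} comes from the equation for $r\pa_Ur$ along $\cH$. Admissibility gives an upper bound for a family of quadratic forms in $\phi$, and the threshold is where these forms stop being coercive.

\subsection{Organization of the paper}
Section \ref{S2} contains the equations and the weighted energy inequality. In Section \ref{S3} we study the data on the event horizon. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. The self-similar solutions are computed in Section \ref{S6}.

\section{Preparation}\label{S2}

\subsection{Notation}
After replacing $(g,A)$ by $(M^{-2}g,M^{-1}A)$, we may assume that $M=1$, $\ee=q$ and $\mm=\mu$. We always have $u<0<v$, and we write
\[
z:=v+|u|,\qquad \ell:=\min\{|u|,v\}.
\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $q$, $\mu$, $s$ and the data.

Let $p=\infty$ when we work under \eqref{Ds}, and $p=2$ when we work under \eqref{E}. For a function $f$ of $t=v$ or $t=|u|$, extended by zero outside its domain, set
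\[
\|f\|_\sigma:=\|t^\sigma f\|_{L^p(dt/t)}.
\]
Both hypotheses then say that $\|D_v\phi|_\cH\|_{1+s}<\infty$. The H\"older and Hardy inequalities give
\begin{equation}\label{hardy}
\int_t^\infty|f|\le s^{-1}t^{-s}\|f\|_{1+s},\qquad \Big\|\int_t^\infty|f|\Big\|_s\le s^{-1}\|f\|_{1+s}.
\end{equation}
Splitting the integrals at $|u|=v$, we also have
\begin{equation}\label{elem}
\int_{-\infty}^0z^{-2}\ell^{-s}\,du\le3v^{-1-s},\qquad \int_0^\infty z^{-2}\ell^{-s}\,dv\le3|u|^{-1-s}.
\end{equation}
For nonnegative functions on a rectangle $\cD'=(-\infty,u_1]\times[v_1,v_2]$, with $u_1<0<v_1<v_2<\infty$, define
\[
\fE[X,Y]:=\big\|\sup_uX\big\|_{1+s}+\big\|\sup_vY\big\|_{1+s},\qquad
\fN[H]:=\Big\|\int H\,du\Big\|_{1+s}+\Big\|\int H\,dv\Big\|_{1+s}.
\]

\subsection{The equations and the gauge}
In any double null coordinates \eqref{metric}, the system \eqref{EMKG} consists of the wave equations
\begin{gather}
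\pa_u(r\pa_vr)=\pa_v(r\pa_ur)=\frac{\Omega^2}4\,\cG,\qquad \cG:=\frac{Q^2}{r^2}-1+\mu^2r^2|\phi|^2,\label{eqr}\\
\pa_u\pa_v\log\Omega^2=\frac{\Omega^2}{2r^2}\Big(1-\frac{2Q^2}{r^2}\Big)+\frac{2\pa_ur\,\pa_vr}{r^2}-2\Re(D_u\phi\overline{D_v\phi}),\label{eqO}\\
\begin{aligned}
D_uD_v\phi&=\frac{\Omega^2}4\Big(\frac{iqQ}{r^2}-\mu^2\Big)\phi-\frac{\pa_ur\,D_v\phi+\pa_vr\,D_u\phi}r,\\
D_vD_u\phi&=\frac{\Omega^2}4\Big(-\frac{iqQ}{r^2}-\mu^2\Big)\phi-\frac{\pa_ur\,D_v\phi+\pa_vr\,D_u\phi}r,
\end{aligned}\label{eqphi}
\end{gather}
and the Maxwell and Raychaudhuri equations
\begin{align}
\pa_uQ&=-qr^2\Im(\phi\overline{D_u\phi}),&\pa_vQ&=qr^2\Im(\phi\overline{D_v\phi}),\label{eqQ}\\
\pa_u(\Omega^{-2}\pa_ur)&=-r\Omega^{-2}|D_u\phi|^2,&\pa_v(\Omega^{-2}\pa_vr)&=-r\Omega^{-2}|D_v\phi|^2.\label{ray}
\end{align}
See for instance \cite{Ko,VdM}. On the initial cones, \eqref{eqQ} and \eqref{ray} are the constraints.

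This is a semilinear system in $1+1$ dimensions, and the derivatives transversal to a null segment solve linear ordinary differential equations along it. We use its standard local theory (cf.\ \cite{Ko,Lu}). Smooth data on two compact null segments issuing from one point have a smooth development, unique up to gauge, in a future neighborhood of both segments. Within the rectangle that they span, the solution can be continued as long as $\log r$, $\log\Omega^2$, $\phi$, $Q$ and their first gauge covariant derivatives stay bounded.

Let $v_0\ge v_*$ be a number to be chosen in Section \ref{S4}. The solution is defined for $v_*\le v\le v_0$ and small $U$. We reparametrize $U$ so that the coefficient of $-dU\,dv$ in $g$ is $4(1+Uv_0)^{-2}$ on $\{v=v_0\}$. Since $v$ is affine, this coefficient equals $4$ on $\cH$. With $u=-1/U$ and $V=-1/v$, we define $w$ by
\begin{equation}\label{three}
\Omega^2du\,dv=\frac{4e^w}{z^2}\,du\,dv=\frac{4e^w}{(1+Uv)^2}\,dU\,dv=\frac{4e^w}{(1+uV)^2}\,du\,dV.
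\end{equation}
Then $w=0$ on $\cH$. Smoothness at $u=-\infty$ always refers to the coordinates $(U,v)$. In particular the $u$ derivative of a smooth function is $O(u^{-2})$ for bounded $v$.

For the potential we impose $A_v=0$, and $A_u=0$ on $\{v=v_0\}$. Thus
\begin{equation}\label{Au}
A_u(u,v)=-\int_{v_0}^v\frac{2Qe^w}{r^2z^2}\,dv'.
\end{equation}

\subsection{The multiplier and the energy inequality}
The following estimate is used in both Section \ref{S4} and Section \ref{S5}. There is no restriction on the size of the constant $K$.

\begin{proposition}\label{key}
Let $K>0$. Let $X,Y\ge0$ be locally Lipschitz functions on a rectangle $\cD'$, such that $X$ and $u^2Y$ are bounded and $X(u,v)\to X_0(v)$ as $u\to-\infty$. Assume that, almost everywhere on each coordinate line,
\begin{equation}\label{keyhyp}
\pa_uX,\ \pa_vY\ \le\ \frac K{z^2}\Big(N_0(v)+\int_{-\infty}^uY(u',v)\,du'\Big)+H(u,v),
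\end{equation}
where $N_0,H\ge0$ are continuous. Then
\[
\fE[X,Y]\le C\big(\|X_0\|_{1+s}+\|N_0\|_s+\|Y(\cdot,v_1)\|_{1+s}+\fN[H]\big),
\]
where $C\ge1$ depends only on $K$ and $s$.
\end{proposition}

\begin{proof}
Let $\vartheta=\arctan\sqrt{v/|u|}$ and $\kappa=e^{-R\vartheta}$, with $R>0$ to be chosen. We have
\[
e^{-\pi R/2}\le\kappa\le1,\qquad \pa_u\vartheta=\frac1{2z}\sqrt{\frac v{|u|}},\qquad \pa_v\vartheta=\frac1{2z}\sqrt{\frac{|u|}v}.
\]
Put $x(v)=\sup_u\kappa X$, $y(u)=\sup_v\kappa Y$ and $\eta(u)=\int_{-\infty}^uy$. The norm $\|y\|_{1+s}$ is finite because $u^2Y$ is bounded. Since $\kappa$ decreases in $u$, we have $\kappa\int_{-\infty}^uY\le\eta$. Multiplying the first inequality in \eqref{keyhyp} by $2\kappa^2X$ gives
\[
\pa_u(\kappa X)^2+2R\,\pa_u\vartheta\,(\kappa X)^2\le2\kappa X\cdot\frac K{z^2}(N_0+\eta)+2xH.
\]
We use the bulk term on the left to absorb the factor $\kappa X$ on the right. This leaves
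\[
\pa_u(\kappa X)^2\le\frac{K^2(N_0+\eta)^2}{2Rz^4\pa_u\vartheta}+2xH=\frac{K^2}R\cdot\frac{k(v/|u|)}{v^2|u|}(N_0+\eta)^2+2xH,
\]
where $k(t)=t^{3/2}(1+t)^{-3}=k(1/t)$. Integrate in $u$, take the supremum, and use $2x\int H\le\frac12x^2+2(\int H)^2$. Treating $Y$ in the same way, we obtain
\begin{align*}
v^2x^2&\le2v^2X_0^2+\frac{4K^2}R\int k(v/|u|)\big(N_0(v)^2+\eta(u)^2\big)\frac{du}{|u|}+4\Big(v\int H\,du\Big)^2,\\
u^2y^2&\le2u^2Y(u,v_1)^2+\frac{4K^2}R\int k(v/|u|)\big(N_0(v)^2+\eta(u)^2\big)\frac{dv}v+4\Big(|u|\int H\,dv\Big)^2.
\end{align*}
Multiply these by $v^{2s}$ and $|u|^{2s}$ respectively, and take the norm of $L^{p/2}(dt/t)$. Since $2s\le1$, the integral $\int_0^\infty(1+t^{2s})k(t)\,dt/t$ is bounded by an absolute constant. Young's inequality for multiplicative convolution therefore yields
\[
\|x\|_{1+s}^2+\|y\|_{1+s}^2\le2\|X_0\|_{1+s}^2+2\|Y(\cdot,v_1)\|_{1+s}^2+4\fN[H]^2+\frac{C_0K^2}R\big(\|N_0\|_s^2+\|\eta\|_s^2\big),
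\]
with an absolute constant $C_0$. By \eqref{hardy}, $\|\eta\|_s\le s^{-1}\|y\|_{1+s}$. If $R=2C_0K^2s^{-2}$, the term containing $\eta$ is absorbed by the left side. The lower bound for $\kappa$ finishes the proof.
\end{proof}

\subsection{Some induced inequalities}
Define the gauge invariant quantities
\[
N:=|(r-1,w,\phi,Q-1)|,\qquad X:=|(\pa_vr,\pa_vw,D_v\phi)|,\qquad Y:=|(\pa_ur,\pa_uw,D_u\phi)|,
\]
where $|\cdot|$ is the Euclidean norm. Since $\pa_u\pa_v\log z^{-2}=-2z^{-2}$, equation \eqref{eqO} becomes
\[
\pa_u\pa_vw=\frac2{z^2}\Big[1+\frac{e^w}{r^2}\Big(1-\frac{2Q^2}{r^2}\Big)\Big]+\frac{2\pa_ur\,\pa_vr}{r^2}-2\Re(D_u\phi\overline{D_v\phi}).
\]
Both the square bracket and $\cG$ vanish when $N=0$. Recall also that $|\pa|f||\le|Df|$. Hence there is $K_0=K_0(q,\mu)\ge1$ such that, wherever $N\le\frac12$,
\begin{gather}
|\pa_u\pa_vr|+|\pa_u\pa_vw|+|D_uD_v\phi|+|D_vD_u\phi|\le K_0(z^{-2}N+XY),\label{ind1}\\
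|\pa_uX|,\ |\pa_vY|\le K_0(z^{-2}N+XY),\qquad |\pa_uN|+|\pa_uQ|\le K_0Y,\qquad |\pa_vQ|\le K_0X.\label{ind2}
\end{gather}

\section{The analysis on the event horizon}\label{S3}
In this section all quantities are restricted to $\cH$, and a prime denotes $\pa_v=D_v$. We use \eqref{eqr}, \eqref{eqQ} and \eqref{ray} in the coordinates $(U,v)$, where they read
\begin{equation}\label{hor}
r''=-r|\phi'|^2,\qquad Q'=qr^2\Im(\phi\overline{\phi'}),\qquad (r\pa_Ur)'=\cG.
\end{equation}
The function $r$ is concave and tends to $1$. Therefore $r\le1$ and
\begin{equation}\label{rhor}
r'(v)=\int_v^\infty r|\phi'|^2\,dt,\qquad 1-r(v)=\int_v^\infty(t-v)\,r|\phi'|^2\,dt.
\end{equation}

\subsection{Estimate of the data}
Let $X_0$ and $N_0$ be the restrictions of $X$ and $N$ to $\cH$. They do not depend on $v_0$, because $w=0$ on $\cH$.

\begin{lemma}\label{Ldata}
Under \eqref{Ds} or \eqref{E}, we have
\begin{equation}\label{hordecay}
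|\phi|\lesssim v^{-s},\qquad vr'+(1-r)+|Q-1|\lesssim v^{-2s},
\end{equation}
and $B_0:=\|X_0\|_{1+s}+\|N_0\|_s$ is finite.
\end{lemma}

\begin{proof}
Since $\phi\to0$, \eqref{hardy} gives $|\phi|\le\int_v^\infty|\phi'|\lesssim v^{-s}$ and $\|\phi\|_s<\infty$. The bound for $Q-1$ then follows from \eqref{hor}. Either hypothesis implies $\int_v^\infty|\phi'|^2\lesssim v^{-1-2s}$, so the bounds for $r'$ and $1-r$ follow from \eqref{rhor}. The contributions of $r$ and $Q$ to $B_0$ are finite because $v^{-s}\in L^p([1,\infty),dv/v)$.
\end{proof}

\subsection{Admissible data}

\begin{proposition}\label{Pbelow}
Admissible data satisfy \eqref{E} if $q=0$. They also satisfy \eqref{E} if \eqref{Ds} holds and $q^2<\tau^2+2\tau\mu^2$.
\end{proposition}

\begin{proposition}\label{Pabove}
If $q^2>\tau^2+2\tau\mu^2$, there are admissible data with $\phi=v^{-\nu}$ on $\cH$, where $\Re\nu=s$ and $\nu\notin\cX$.
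\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pbelow}]
By admissibility and \eqref{hor},
\begin{equation}\label{onesided}
\int_{v_1}^{v_2}\cG\,dv\le|r\pa_Ur|(v_1)\qquad\text{for all }v_2\ge v_1\ge v_*.
\end{equation}
If $q=0$, then $Q\equiv1$ and $\cG\ge r^{-2}-1\ge1-r\ge0$. So $1-r$ is integrable, and \eqref{E} follows from \eqref{rhor} and Fubini's theorem. We now turn to the second assertion.

\smallskip
\noindent\textbf{Part 1:} The weight.
Choose $1<\gamma<1+2s$ so close to $1+2s$ that $\tau_1:=(\gamma-1)/\gamma$ satisfies
\begin{equation}\label{tau1}
q^2<\tau_1^2+2\tau_1\mu^2.
\end{equation}
Note that $\tau_1<\frac12$. Let $\varepsilon>0$ be small, and choose $v_1$ such that $1-r\le\varepsilon$ for $v\ge v_1$. For $L>v_1$ define
\[
W(v)=\begin{cases}\frac12v^2,&v\le L,\\[2pt] \frac12L^2\big(1+\frac2\gamma(\frac vL-1)\big)^\gamma,&v\ge L.\end{cases}
\]
This function is $C^1$. Its second derivative equals $1$ for $v<L$, drops to $2\tau_1$ at $v=L$, and is positive and decreasing afterwards. Moreover
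\begin{equation}\label{Wconv}
\tau_1(W')^2\le WW''\le\tfrac12(W')^2.
\end{equation}
Below, all integrals are over $[v_1,\infty)$, and $O_\varepsilon(1)$ denotes a quantity bounded independently of $L$. Since $\gamma<1+2s$, \eqref{Ds} and \eqref{hordecay} show that all the integrals converge and that all boundary terms at infinity vanish.

\smallskip
\noindent\textbf{Part 2:} The upper bound.
As $W''$ is nonincreasing with values in $[0,1]$, \eqref{onesided} and the second mean value theorem give $\int W''\cG\le O_\varepsilon(1)$. With $\zeta=(Q-r)/r$ we have
\[
\frac{Q^2}{r^2}-1=2(Q-r)+2(1-r)\zeta+\zeta^2\ge2(Q-r)-(1-r)^2\ge2(Q-1)+(2-\varepsilon)(1-r).
\]
Integration by parts and \eqref{hor} give
\[
\int W''(1-r)=\int Wr|\phi'|^2+O_\varepsilon(1),\qquad \int W''(Q-1)=-q\int W'r^2\Im(\phi\overline{\phi'})+O_\varepsilon(1).
\]
Put $a=W^{1/2}|\phi'|$ and $b=W'W^{-1/2}|\phi|$. Replacing $r$ by $1$ and using the upper bound in \eqref{Wconv}, we find
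\begin{equation}\label{form}
\int\Big(2W|\phi'|^2-2qW'\Im(\phi\overline{\phi'})+\mu^2W''|\phi|^2\Big)\le O_\varepsilon(1)+C(q,\mu)\,\varepsilon\int(a^2+b^2).
\end{equation}

\smallskip
\noindent\textbf{Part 3:} Coercivity.
Add $\tau_1\int(W'|\phi|^2)'=O_\varepsilon(1)$ to both sides of \eqref{form}. By \eqref{Wconv}, the new integrand on the left satisfies
\begin{align*}
2W|\phi'|^2+2W'\big(\tau_1\Re(\phi\overline{\phi'})-q\Im(\phi\overline{\phi'})\big)&+(\mu^2+\tau_1)W''|\phi|^2\\
&\ge2a^2-2\sqrt{\tau_1^2+q^2}\;ab+\tau_1(\mu^2+\tau_1)b^2.
\end{align*}
The last form is positive definite exactly when $\tau_1^2+q^2<2\tau_1(\mu^2+\tau_1)$, which is \eqref{tau1}. We fix $\varepsilon$ so small that the last term of \eqref{form} is absorbed. Then $\int_{v_1}^Lv^2|\phi'|^2\le2\int a^2$ is bounded independently of $L$, and \eqref{E} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pabove}]
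Let $\phi=v^{-\nu}$ with $\nu=s+i\lambda$ and $\lambda\in\mathbb R$. Since $\int^\infty v|\phi'|^2<\infty$, the Volterra equation in \eqref{rhor} has a solution $r\to1$, which is positive for large $v$. Define $Q\to1$ by \eqref{hor}. Then
\[
v^{2s}(1-r)\to\frac{s^2+\lambda^2}{2s(1+2s)},\qquad v^{2s}(Q-1)\to-\frac{q\lambda}{2s},\qquad
v^{2s}\cG\to\frac{s^2+\lambda^2}{s(1+2s)}-\frac{q\lambda}s+\mu^2.
\]
At $\lambda=q(1+2s)/2$ the last limit equals $(\tau^2+2\tau\mu^2-q^2)/(2\tau)<0$. It is therefore negative for $\lambda$ in an open interval, and we choose $\lambda$ in this interval with $\nu\notin\cX$.

Take $v_*$ so large that $r>0$ and $\cG<0$ for $v\ge v_*$. On $\{v=v_*\}$ let $A_U=0$, let $\phi$, $Q$ and the coefficient of $dU\,dv$ be constant, and let $r=r(0,v_*)-U$. The constraints hold. By \eqref{hor}, $r\pa_Ur$ is negative at $v_*$ and decreases along $\cH$, so the data are admissible.
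\end{proof}

\section{The analysis in the interior region, part 1}\label{S4}
In this section we assume \eqref{Ds} or \eqref{E} and prove Theorem \ref{T1}.

\subsection{The bootstrap ansatz}
Let $C_1$ be the constant of Proposition \ref{key} for $K=K_0^2$, and set $B=C_1(B_0+2)$. By Lemma \ref{Ldata} we can fix $v_0$ so large that
\begin{equation}\label{v0}
\sup_{v\ge v_0}N_0+2K_0Bs^{-1}v_0^{-s}\le\tfrac14,\qquad 8K_0B^2s^{-1}v_0^{-s}\le1.
\end{equation}
This fixes the gauge. On $\{v=v_0\}$ the solution is defined for small $U$, and $Y=O(u^{-2})$ there. We choose $u_0\le-v_0$ such that it is defined for $u\le u_0$ and $\|Y(\cdot,v_0)\|_{1+s}\le1$ on that range.

Fix $v_2\in(v_0,\infty)$, and consider the following statement for $u_1\le u_0$.

\begin{btsz}
The solution exists and is smooth on $[-\infty,u_1]\times[v_0,v_2]$, where it satisfies
\begin{equation}\label{boot}
N\le\tfrac12,\qquad \fE[X,Y]\le2B.
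\end{equation}
\end{btsz}

This holds when $u_1$ is sufficiently negative. Indeed, the solution then exists by the local theory, and as $u_1\to-\infty$ we have $\sup N\to\sup N_0\le\frac14$ and $\limsup\fE[X,Y]\le B_0$.

\subsection{Closing the bootstrap ansatz}
Assume \eqref{boot}. By \eqref{hardy} and $|u_1|\ge v_0$,
\begin{equation}\label{L1}
\int\sup_uX\,dv\le2Bs^{-1}v_0^{-s},\qquad \int\sup_vY\,du\le2Bs^{-1}v_0^{-s}.
\end{equation}
By \eqref{ind2},
\begin{equation}\label{Nest}
N(u,v)\le N_0(v)+K_0\int_{-\infty}^uY(u',v)\,du'.
\end{equation}
Together with \eqref{v0}, this gives $N\le\frac14$.

Next, \eqref{ind2} and \eqref{Nest} show that \eqref{keyhyp} holds with $K=K_0^2$ and $H=K_0XY$. By \eqref{L1} and \eqref{v0},
\[
\fN[H]\le K_0\big\|\sup_uX\big\|_{1+s}\int\sup_vY\,du+K_0\big\|\sup_vY\big\|_{1+s}\int\sup_uX\,dv\le1.
\]
Proposition \ref{key} now gives $\fE[X,Y]\le C_1(B_0+2)=B$. Both bounds in \eqref{boot} have been improved.

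Finally, Gronwall's inequality in \eqref{ind2}, combined with \eqref{L1}, yields
\begin{equation}\label{ptw}
X\lesssim X_0(v)+v^{-1},\qquad Y\lesssim Y(u,v_0)+|u|^{-1},
\end{equation}
uniformly in $u_1$ and $v_2$. So the continuation criterion applies, and by continuity the ansatz holds with $u_1=u_0$. Since $v_2$ was arbitrary, the solution exists on $\cD$, and
\begin{equation}\label{global}
\big\|\sup_uX\big\|_{1+s}+\big\|\sup_vY\big\|_{1+s}\le B,\qquad N\lesssim\ell^{-s},\qquad N\le\tfrac14\qquad\text{on }\cD.
\end{equation}
The second bound follows from \eqref{Nest}, \eqref{hardy} and \eqref{hordecay}.

\subsection{Proof of Theorem \ref{T1}}
The estimate \eqref{T1est} is contained in \eqref{global}. The function $\sup_uX$ is integrable in $v$, and $\pa_v\phi=D_v\phi$. Hence $r$, $w$, $\phi$ and $Q$ converge uniformly in $u$ as $v\to\infty$. The same is true of $A_u$, by \eqref{Au}. The last expression in \eqref{three} shows that $g$ extends to $\CH$ as a continuous Lorentzian metric.

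By \eqref{ptw}, $Y$ is bounded on $\cD$. It follows from \eqref{ind1} that
\begin{equation}\label{conv}
\pa_ur\text{ and }D_u\phi\text{ converge uniformly in $u$ as }v\to\infty.
\end{equation}

Now assume \eqref{E}. Since $\pa_V=v^2\pa_v$, \eqref{global} gives
\[
\int\sup_u|\pa_V(r,w,\phi,Q)|^2\,dV\lesssim\int v^2\sup_uX^2\,dv<\infty.
\]
The derivatives $\pa_u(r,w,\phi,Q)$ are bounded. By \eqref{Au}, both first derivatives of $A_u$ are locally bounded up to $\CH$. Hence all these functions are locally in $H^1$, and also in $C^{0,1/2}$ by the Cauchy-Schwarz inequality. Finally, \eqref{ray} gives
\begin{equation}\label{rayv}
4\Omega^{-2}\pa_vr(u,v)=4\Omega^{-2}\pa_vr(u,v_0)-\int_{v_0}^vre^{-w}z^2|D_v\phi|^2\,dv'.
\end{equation}
Under \eqref{E} the right side converges as $v\to\infty$, locally uniformly in $u$. By \eqref{conv} and \eqref{metric}, the Hawking mass extends continuously to $\CH$. \qed

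\section{The analysis in the interior region, part 2}\label{S5}
We now assume the hypotheses of Theorem \ref{T2}. They imply \eqref{Ds}, so we take $p=\infty$. By \eqref{global},
\begin{equation}\label{pw}
X\lesssim v^{-1-s},\qquad Y\lesssim|u|^{-1-s},\qquad N\lesssim\ell^{-s}\qquad\text{on }\cD.
\end{equation}

\subsection{Preparation}
Put $z_0=v_0+|u|$. In our gauge, the potential and the covariant derivative of the background $AdS_2\times\mathbb S^2$ are
\[
A^0_u=-\int_{v_0}^v\frac2{z^2}\,dv'=\frac2z-\frac2{z_0},\qquad D^0_u=\pa_u+iqA^0_u.
\]
By \eqref{Au}, \eqref{pw} and \eqref{elem},
\begin{equation}\label{Adiff}
|A_u-A_u^0|\lesssim|u|^{-1-s}.
\end{equation}
We compare $\phi$ with self-similar solutions on this background. Such solutions are familiar from the physics literature on extremal horizons; see for example \cite{GZ}. The next claim, which is proved in Section \ref{S6}, lists the properties that we need.

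\begin{claim}\label{Cmodel}
Let $q\ne0$, $\Re\nu=s$ and $\nu'=\nu-2iq$. There is a smooth function $\phi_\nu$ on $\cD$, equal to $v^{-\nu}$ on $\cH$, such that
\begin{gather}
D_u^0\pa_v\phi_\nu=(iq-\mu^2)z^{-2}\phi_\nu,\qquad \pa_vD_u^0\phi_\nu=(-iq-\mu^2)z^{-2}\phi_\nu,\label{m1}\\
|\phi_\nu|\le C_\nu\ell^{-s},\qquad |\pa_v\phi_\nu|\le C_\nu v^{-1-s}.\label{m2}
\end{gather}
For fixed $u>-\infty$ and $v\to\infty$,
\begin{equation}\label{m3}
z_0^{2iq}\,\pa_v\phi_\nu=-\nu'\sT_\nu v^{-1-\nu'}+O(v^{-2}),\qquad z_0^{2iq}\,D_u^0\phi_\nu\to\nu'\sR_\nu|u|^{-1-\nu'}.
\end{equation}
The constant $\sR_\nu$ is never zero, and $\sT_\nu=0$ if and only if $\nu\in\cX$.
\end{claim}

\subsection{Estimate of the difference}
For an integer $J\ge1$, set
\[
\phi_*=\sum_{n\le J}c_n\phi_{\nu_n},\qquad \chi=\phi-\phi_*,\qquad P=\pa_v\chi,\qquad \Pb=D_u\phi-D_u^0\phi_*.
\]

\begin{lemma}\label{Ldiff}
For every $\varepsilon>0$ there are $J\ge1$, $v_1\ge v_0$ and $u_1\le u_0$ such that
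\[
v^{1+s}|P|+|u|^{1+s}|\Pb|\le\varepsilon\qquad\text{for }u\le u_1,\ v\ge v_1.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon'>0$, and choose $J$ with $\sum_{n>J}|c_n\nu_n|\le\varepsilon'$. In this proof implicit constants may depend on $J$.

Subtract \eqref{m1} from \eqref{eqphi}. Using \eqref{pw}, \eqref{Adiff} and \eqref{m2}, we find
\[
|D_uP|,\ |\pa_v\Pb|\le(|q|+\mu^2)z^{-2}|\chi|+O\big(z^{-2}\ell^{-2s}+(|u|v)^{-1-s}\big).
\]
We also have $D_u\chi=\Pb-iq(A_u-A_u^0)\phi_*$. With $\chi_0=\chi|_\cH$, this gives
\[
|\chi|\le|\chi_0(v)|+\int_{-\infty}^u|\Pb|\,du'+O(\ell^{-2s}).
\]
Thus $|P|$ and $|\Pb|$ satisfy \eqref{keyhyp} with $|\chi_0|$ in place of $N_0$, and with
\[
K=|q|+\mu^2,\qquad H=C_J\big(z^{-2}\ell^{-2s}+(|u|v)^{-1-s}\big).
\]
On a rectangle $\cD'=(-\infty,u_1]\times[v_1,v_2]\subset\cD$ with $|u_1|\ge v_1$, \eqref{elem} gives $\fN[H]\lesssim v_1^{-s}$.

Choose $v_1$ so large that $\fN[H]\le\varepsilon'$, and that $v^{1+s}|P|\le2\varepsilon'$ on $\cH\cap\{v\ge v_1\}$. The latter is possible by \eqref{tail}. Since $\chi_0\to0$, it implies $v^s|\chi_0|\le2\varepsilon'/s$. On $\{v=v_1\}$ we have $\Pb=O(u^{-2})$, so we can then choose $u_1\le\min\{u_0,-v_1\}$ with $|u|^{1+s}|\Pb(u,v_1)|\le\varepsilon'$ for $u\le u_1$.

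Proposition \ref{key} gives $\fE[|P|,|\Pb|]\le C\varepsilon'$ for every $v_2$, where $C$ depends only on $q$, $\mu$ and $s$. It remains to take $\varepsilon'=\varepsilon/C$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By Claim \ref{Cmodel}, the number
\[
\delta:=|c_1\nu_1'|\min\{|\sT_{\nu_1}|,|\sR_{\nu_1}|\}
\]
is positive. Apply Lemma \ref{Ldiff} with $\varepsilon=\delta/4$, and replace $u_0$ by $u_1$. The functions
\[
S(t)=\sum_{n\le J}c_n\nu_n'\sT_{\nu_n}t^{s-\nu_n'},\qquad \underline S(t)=\sum_{n\le J}c_n\nu_n'\sR_{\nu_n}t^{s-\nu_n'}
\]
are trigonometric polynomials in $\log t$ with distinct frequencies. For $\Lambda>1$ write
\[
\langle f\rangle_t:=\Big(\frac1{\log\Lambda}\int_t^{\Lambda t}|f(t')|^2\frac{dt'}{t'}\Big)^{1/2}.
\]
The off-diagonal terms in $\langle S\rangle_t^2$ and $\langle\underline S\rangle_t^2$ are $O(1/\log\Lambda)$, uniformly in $t$. So we can fix $\Lambda$ such that $\langle S\rangle_t,\langle\underline S\rangle_t\ge\frac34\delta$ for all $t>0$.

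\smallskip
\noindent\textbf{Part 1:} The transmitted wave.
Fix $u\le u_1$. By \eqref{m3} and Lemma \ref{Ldiff},
\[
\big\langle v^{1+s}\pa_v\phi(u,\cdot)\big\rangle_t\ge\tfrac34\delta-\tfrac14\delta-o(1)\qquad\text{as }t\to\infty.
\]
Hence $\int_t^{\Lambda t}v^2|D_v\phi|^2dv\gtrsim t^{1-2s}$ for large $t$. Summing over consecutive intervals gives the lower bound for the integral in \eqref{rate}. The upper bound follows from \eqref{pw}. By \eqref{rayv}, we then have for large $v$
\begin{equation}\label{lam}
-\Omega^{-2}\pa_vr(u,v)\approx\int_{v_0}^vt^2|D_v\phi|^2(u,t)\,dt\to\infty.
\end{equation}
The integral equals $\int|\pa_V\phi|^2dV$, and it diverges for every $u\le u_1$. So $\phi$ is not in $H^1$ near any point of $\CH$.

\smallskip
\noindent\textbf{Part 2:} The reflected wave.
By \eqref{conv}, $\pa_ur$ and $D_u\phi$ have continuous limits on $\CH$. By \eqref{m3} and Lemma \ref{Ldiff},
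\[
\big\langle|u|^{1+s}D_u\phi|_\CH\big\rangle_t\ge\tfrac12\delta\qquad\text{for }t\ge|u_1|.
\]
Thus $D_u\phi|_\CH$ does not vanish identically on any half line $(-\infty,u]$.

The first equation of \eqref{ray} reads $\pa_u(z^2e^{-w}\pa_ur)=-rz^2e^{-w}|D_u\phi|^2$. Integrate it over $[u',u]$, divide by $v^2$ and let $v\to\infty$. Then let $u'\to-\infty$, using $|\pa_ur|\lesssim|u|^{-1-s}$. We obtain
\begin{equation}\label{nu}
e^{-w}\pa_ur\big|_\CH(u)=-\int_{-\infty}^ure^{-w}|D_u\phi|^2\big|_\CH\,du'<0.
\end{equation}

\smallskip
\noindent\textbf{Part 3:} The mass and the curvature.
Inserting \eqref{lam} and \eqref{nu} into the formula for $m$ in \eqref{metric} proves \eqref{rate}. For the metric \eqref{metric} the Kretschmann scalar is
\[
4\mathcal K^2+8r^{-2}\nabla^a\nabla^br\,\nabla_a\nabla_br+16m^2r^{-6},
\]
where $\mathcal K$ and $\nabla$ are the Gauss curvature and the connection of $-\Omega^2du\,dv$. The middle term is a positive multiple of $\nabla_u\nabla_ur\,\nabla_v\nabla_vr+(\nabla_u\nabla_vr)^2$, which is nonnegative by \eqref{ray}. So the Kretschmann scalar is at least $16m^2r^{-6}$ and tends to infinity. \qed

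\subsection{Proof of Theorem \ref{T3}}
Part (i) follows from Proposition \ref{Pbelow} and Theorem \ref{T1}. In part (ii) we necessarily have $q\ne0$. The data of Proposition \ref{Pabove} satisfy \eqref{Ds}, and they satisfy \eqref{tail} with a single nonzero term, whose exponent is not in $\cX$. Hence Theorem \ref{T2} applies. \qed

\section{Appendix}\label{S6}

\subsection{Proof of Claim \ref{Cmodel}}
Let $\xi=v/z\in[0,1)$, so that $\pa_u\xi=\xi/z$ and $\pa_v\xi=(1-\xi)/z$. We look for a solution of the form
\[
\phi_\nu=(z/z_0)^{2iq}G,\qquad G=v^{-\nu}f(\xi).
\]
Then
\[
D_u^0\phi_\nu=(z/z_0)^{2iq}\pa_uG,\qquad \pa_v\phi_\nu=(z/z_0)^{2iq}(\pa_v+2iqz^{-1})G.
\]
The two equations in \eqref{m1} are equivalent, since $\pa_vA_u^0=-2z^{-2}$. They amount to
\[
\pa_u\pa_vG+2iqz^{-1}\pa_uG+(\mu^2+iq)z^{-2}G=0,
\]
that is,
\[
\xi(1-\xi)f''+\big(1-\nu-(2-2iq)\xi\big)f'+(\mu^2+iq)f=0.
\]
The numbers $\alpha_\pm=h_\pm-iq$ have sum $1-2iq$ and product $-\mu^2-iq$. We may therefore take
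\[
f(\xi)={}_2F_1(\alpha_+,\alpha_-;1-\nu;\xi).
\]
Since $\xi=Uv/(1+Uv)$ and $z/z_0=(1+Uv)/(1+Uv_0)$, the function $\phi_\nu$ is smooth up to $\cH$ and equals $v^{-\nu}$ there. For $v\le|u|$ we have $\xi\le\frac12$, and \eqref{m2} follows from the boundedness of $f$ and $f'$.

For $v\ge|u|$ we use the connection formula for the hypergeometric function \cite[Section 15.10]{DLMF}. Here $1-\nu-\alpha_+-\alpha_-=-\nu'$ is not an integer, so
\[
f(\xi)=\sT_\nu f_1(1-\xi)+\sR_\nu(1-\xi)^{-\nu'}f_2(1-\xi),
\]
where $f_1$ and $f_2$ are holomorphic in the unit disc, $f_1(0)=f_2(0)=1$, and
\[
\sT_\nu=\frac{\Gamma(1-\nu)\Gamma(-\nu')}{\Gamma(h_++iq-\nu)\Gamma(h_-+iq-\nu)},\qquad
\sR_\nu=\frac{\Gamma(1-\nu)\Gamma(\nu')}{\Gamma(\alpha_+)\Gamma(\alpha_-)}.
\]
Substituting $1-\xi=|u|/z$ and $z=v/\xi$, we get
\[
z_0^{2iq}\phi_\nu=\sT_\nu v^{-\nu'}g_1(\xi)+\sR_\nu|u|^{-\nu'}g_2(\xi),
\]
where $g_1=\xi^{-2iq}f_1(1-\xi)$ and $g_2=\xi^{-\nu}f_2(1-\xi)$ are smooth on $[\frac12,1]$ and equal $1$ at $\xi=1$. Note that $z_0^{2iq}D_u^0\phi_\nu=(\pa_u+2iqz^{-1})(z_0^{2iq}\phi_\nu)$. Differentiating, we find for $v\ge|u|$
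\begin{align*}
z_0^{2iq}\,\pa_v\phi_\nu&=-\nu'\sT_\nu v^{-1-\nu'}+O(|u|^{1-s}v^{-2}),\\
z_0^{2iq}\,D_u^0\phi_\nu&=\nu'\sR_\nu|u|^{-1-\nu'}+O(|u|^{-s}v^{-1}).
\end{align*}
This proves \eqref{m2} in the remaining region, as well as \eqref{m3}.

The numerators of $\sT_\nu$ and $\sR_\nu$ are finite and nonzero, because $0<s<1$. Hence $\sT_\nu=0$ exactly when one of $h_\pm+iq-\nu$ is a nonpositive integer, which means $\nu\in\cX$. If $h_\pm$ are real, then $\Im\alpha_\pm=-q\ne0$. Otherwise $\Re\alpha_\pm=\frac12$. In neither case is $\alpha_\pm$ a pole of $\Gamma$, so $\sR_\nu\ne0$. \qed

\end{document}
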